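\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Reconstructing a point set from random distances\\ by counting monochromatic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each distance between $n$ points on a line is revealed independently with probability $p$. Gir\~ao, Illingworth, Michel, Powierski, and Scott found the thresholds for recovering a linear number of the points and for recovering all of them, as well as the hitting time for the latter.

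We give a short proof of these results. It rests on one counting lemma: with high probability, in every red/blue colouring of the edges of $\cG(n,p)$, all but $6n/p$ pairs of vertices are joined by a monochromatic path.
\end{abstract}

\section{Introduction}

Let $V\subset\bR$ have $n$ points, and let $G$ be a graph on $V$ whose edges are the pairs at known distance. A \emph{realisation} of $G$ is an injection $g\colon V\to\bR$ such that $\abs{g(u)-g(v)}=\abs{u-v}$ for every edge $uv$. A set $U\subseteq V$ is \emph{reconstructible} if each realisation agrees on $U$ with some isometry of $\bR$. How large a set is reconstructible when $G$ is the binomial random graph $\cG(n,p)$?

Benjamini and Tzalik~\cite{BT} showed that $V$ itself is reconstructible with high probability (whp) once $p$ is a large constant multiple of $(\log n)/n$. Gir\~ao, Illingworth, Michel, Powierski, and Scott sharpened this as follows.

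\begin{theorem}[\cite{GIMPS}]\label{thm:main}
For any set $V$ of $n$ real numbers and $G\sim\cG(n,p)$ on $V$, whp:
\begin{enumerate}[label=\alph*.,ref=\alph*,nosep]
\item\label{a} some $\Omega(n)$ points form a reconstructible set, if $pn\ge42$;
\item\label{b} some $(1-o(1))n$ points form a reconstructible set, if $pn\to\infty$;
\item\label{c} $V$ is not reconstructible, if $pn-\log n-\log\log n\to-\infty$;
\item\label{d} $V$ is reconstructible, if $pn-\log n-\log\log n\to\infty$.
\end{enumerate}
\end{theorem}

They also identified the last obstruction to disappear. Call a point $u$ \emph{loose} if it is isolated, or if it has exactly one neighbour $v$ and $2v-u\notin V$. (In the language of~\cite{GIMPS}, the pair $(u,v)$ is not secure.) A loose point can be moved to a vacant position while all other points stay fixed. So for $n\ge3$, a single loose point prevents $V$ from being reconstructible.

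\begin{theorem}[\cite{GIMPS}]\label{thm:hitting}
For any set $V$ of $n$ real numbers, add the pairs of $V$ to the empty graph in a uniformly random order. Whp the first graph in which $V$ is reconstructible is the first graph with no loose point.
\end{theorem}

We give a new proof of both theorems in full, with $36$ in place of $42$. We do not revisit the reconstruction algorithm of~\cite{GIMPS}.

The original proof uses short cycles, a theorem on the diameter of sparse random graphs, an extremal theorem from~\cite{BT}, and sprinkling. The simplest later argument we know is due to Montgomery, Nenadov, Portier, and Szab\'o~\cite{MNPS}, and it handles all point sets at once. They intersect the left and right halves of two embeddings and find a large component in a bipartite graph between the intersections. The embeddings agree on this component up to isometry, and the agreement spreads to any vertex with two neighbours where it already holds. To make it spread far enough, they quote an expansion estimate from~\cite{LNPR} at the time of minimum degree two, and they prune a maximal non-expanding set when $p=C/n$. Their statements leave $C$ unspecified and do not cover the points of degree one in Theorem~\ref{thm:hitting}. By much longer arguments, Portier~\cite{Portier} and Zakharov~\cite{Zakharov} have lowered the constant in part~\ref{a} to $1+\varepsilon$.

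We keep from~\cite{MNPS} the plan of first finding a large set on which two embeddings agree. However, we need no halves, bipartite component, pruning, or quoted expansion estimate. One lemma on edge colourings, proved by a union bound and a random cut, both finds the set and shows that it is nearly everything. This gives parts~\ref{a} and~\ref{b} together, and a first moment calculation then gives the hitting time.

Several ingredients come from earlier work. Encoding a realisation by a red/blue colouring is an idea of Garamv\"olgyi~\cite{Garamvolgyi}, also used in~\cite{Portier,Zakharov}. Large monochromatic components in random graphs were studied in~\cite{BD,DP}. Closest to our lemma is an argument of Clinch, Haslegrave, Huynh, and Nixon~\cite{CHHN}, who find a large component in a special kind of colouring by carefully dividing the components of each colour into two groups. We divide them at random and count pairs, which makes the lemma apply to every colouring. Our use of intersections of closed sets parallels the use of unions of stopping sets in coding theory~\cite{DPTRU}. In Section~\ref{sec:hitting}, the choice of time window and the treatment of reflected points follow~\cite{GIMPS}.

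Section~\ref{sec:linear} proves parts~\ref{a} and~\ref{b}, Section~\ref{sec:hitting} proves the remaining statements, and Section~\ref{sec:open} raises two questions. Logarithms are natural and $n$ is always large.

\section{Reconstructing most of the points}\label{sec:linear}

Call $U\subseteq V$ \emph{closed} in $G$ if each vertex outside $U$ has at most one neighbour in $U$. An intersection of closed sets is closed. Parts~\ref{a} and~\ref{b} of Theorem~\ref{thm:main} are immediate from the following result.

\begin{theorem}\label{thm:core}
If $p\ge36/n$, then whp $G\sim\cG(n,p)$ has a closed reconstructible set of size at least $n-10/p$.
\end{theorem}

The set will be the intersection of all closed sets of size at least $n/3$. We first prove the colouring lemma. We then apply it twice, to show that this intersection is large and that it is reconstructible.

\subsection{Monochromatic paths in \texorpdfstring{$\cG(n,p)$}{G(n,p)}}

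Given a red/blue colouring of the edges of $G$, call a pair of vertices \emph{split} if no monochromatic path joins them. The red components partition $V$, where we allow components with a single vertex, and so do the blue components.

\begin{lemma}\label{lem:split}
Whp every red/blue colouring of the edges of $G\sim\cG(n,p)$ has at most $6n/p$ split pairs.
\end{lemma}

\begin{proof}
For $X,Y\subseteq V$, let $D(X,Y)$ be the set of pairs $e$ with $\abs{e\cap X}=\abs{e\cap Y}=1$. It contains no edge of $G$ with probability at most $\exp(-p\abs{D(X,Y)})$. There are $4^n=o(e^{3n/2})$ choices of $(X,Y)$, so whp every $D(X,Y)$ containing no edge has size at most $3n/(2p)$.

Fix such a graph $G$ and any colouring. Select each red component and each blue component independently with probability $1/2$. Let $X$ be the union of the selected red components, and $Y$ the union of the selected blue ones. No red edge leaves $X$ and no blue edge leaves $Y$, so $D(X,Y)$ contains no edge. Each split pair lies in $D(X,Y)$ with probability $1/4$. Hence the number of split pairs is at most $4\,\bE\abs{D(X,Y)}\le6n/p$.
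\end{proof}

\subsection{Reconstructing from closed sets}

The only geometry we need is the following observation. For a realisation $g$ and an edge $uv$,
\begin{equation}\label{eq:mid}
\text{if $g(v)=v$ and $g(u)\ne u$, then $v=\tfrac12\bigl(u+g(u)\bigr)$.}
\end{equation}
Thus a point moved by $g$ has at most one fixed neighbour. In other words, the fixed points of a realisation form a closed set.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Assume the conclusion of Lemma~\ref{lem:split}, and note that $6n/p\le n^2/6$. Let $R$ be the intersection of all closed sets of size at least $n/3$; the set $V$ is one of them.

\emph{The set $R$ is large.} Let $U$ be closed with $\abs U\ge n/3$. Colour the edges between $U$ and $V\setminus U$ blue, and all other edges red. The blue edges form disjoint stars with centres in $U$, so each vertex outside $U$ has a monochromatic path to at most one vertex of $U$. Therefore
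\begin{equation}\label{eq:gap}
(\abs U-1)(n-\abs U)\le 6n/p\le n^2/6.
\end{equation}
If $\abs U\le2n/3$, the left side is at least $2n^2/9-n>n^2/6$. So in fact $\abs U>2n/3$. It follows that two closed sets of size at least $n/3$ intersect in another such set. By induction $R$ is such a set, so $\abs R>2n/3$. Now \eqref{eq:gap} with $U=R$ gives $n-\abs R\le10/p$.

\emph{The set $R$ is reconstructible.} Let $g$ be a realisation. Colour an edge $uv$ red if $g(u)-g(v)=u-v$, and blue if $g(u)-g(v)=v-u$. Then $g$ is a translation on each red component and a reflection on each blue component. There are at most $n^2/6$ split pairs, so some vertex lies in at most $n/3$ of them. Its red and blue components together cover at least $2n/3$ vertices, so one of them has size at least $n/3$. After composing $g$ with an isometry, we may assume that $g$ fixes this component pointwise. The fixed points of $g$ then form a closed set of size at least $n/3$, and this set contains $R$ by definition.
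\end{proof}

\section{Hitting time for reconstructing every point}\label{sec:hitting}

Give the pairs of $V$ independent uniform labels in $[0,1]$, and let $G_p$ consist of the pairs with label at most $p$. Then $G_p\sim\cG(n,p)$, and increasing $p$ produces the process in Theorem~\ref{thm:hitting}. Write $G_-$ and $G_+$ for the graphs at
\[
p_-=\frac{0.9\log n}{n}\qquad\text{and}\qquad p_+=\frac{2\log n}{n}.
\]
We use two classical facts (see~\cite{Bollobas}): whp $G_-$ has an isolated vertex, and whp $G_p$ has minimum degree at least two if $pn-\log n-\log\log n\to\infty$.

\begin{lemma}\label{lem:window}
Whp both of the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item\label{i} If $\abs S\le n/10$ and $V\setminus S$ is closed in $G_-$, then $S$ is independent in $G_+$.
\item\label{ii} There is no edge $uv$ of $G_+$ such that $u$ and $2v-u$ are both vertices of degree at most one in $G_-$.
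\end{enumerate}
\end{lemma}

\begin{proof}
Given at least $0.9n$ other vertices, a vertex has at most one $G_-$-neighbour among them with probability at most $(1+np_-)(1-p_-)^{0.9n-1}\le n^{-0.8}$.

If \ref{i} fails, then $G_+[S]$ has a component $T$ of size $t$ with $2\le t\le n/10$. This set has a spanning tree in $G_+$, and each of its vertices has at most one $G_-$-neighbour outside $T$. For a fixed $T$, these $t+1$ events concern disjoint sets of pairs. By Cayley's formula, the probability that such a $T$ exists is at most
\[
\sum_{t\ge2}\binom nt t^{t-2}p_+^{t-1}n^{-0.8t}
\le\frac1{p_+}\sum_{t\ge2}\bigl(2e\,n^{-0.8}\log n\bigr)^t
=\cO(n^{-0.6}\log n).
\]

If \ref{ii} fails for $(u,v)$, put $w=2v-u$. Then $uv\in G_+$, and each of $u,w$ has at most one $G_-$-neighbour outside $\{u,v,w\}$. These three events are independent, so \ref{ii} fails with probability at most $n^2p_+n^{-1.6}=o(1)$.
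\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Let $H$ be the first graph with no loose point. As $V$ is not reconstructible before $H$, it suffices to show that it is reconstructible in $H$. Whp $G_-\subseteq H\subseteq G_+$, Lemma~\ref{lem:window} holds, and Theorem~\ref{thm:core} gives a set $R$ that is closed and reconstructible in $G_-$. The set $S=V\setminus R$ has size at most $10/p_-\le n/10$, so it is independent in $G_+$ by~\ref{i}. Since $R$ is closed, every vertex of $S$ has degree at most one in $G_-$.

Let $g$ be a realisation of $H$. It is also a realisation of $G_-$, so we may assume that it fixes $R$ pointwise. Suppose that $g(u)\ne u$ for some $u$. Then $u\in S$, so all its neighbours in $H$ lie in $R$. As $u$ is not isolated, \eqref{eq:mid} shows that it has exactly one neighbour $v$ and that $g(u)=2v-u$. Call this point $w$. Since $u$ is not loose, $w\in V$. Since $g$ is injective, $g(w)\ne w$, and so $w\in S$ too. This contradicts~\ref{ii}. Hence $g$ is the identity.
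\end{proof}

A graph of minimum degree at least two has no loose point, and adding edges preserves reconstructibility. So Theorem~\ref{thm:main}\ref{d} follows.

For the first graph of minimum degree two, the same proof needs neither~\ref{ii} nor injectivity. The set $R$ and the other events used depend only on the abstract graphs. Thus whp this graph reconstructs every placement of its vertices at distinct points of $\bR$, which is the hitting time theorem of~\cite{MNPS}.

It remains to find a loose point below the threshold.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{c}]
By monotonicity we may assume that $pn=\log n+\log\log n-h$, where $h\to\infty$ and $h\le\log\log n$. Let $L$ be the set of the $\lfloor n/4\rfloor$ leftmost points, and put
\[
I=\{(u,v): u\in V\setminus L,\ v\in L,\ 2v-u\notin V\}.
\]
For $u\in V\setminus L$ and $v\in L$, the point $2v-u$ lies to the left of $v$, so it is in $V$ only if it is in $L$. Hence $\abs I\ge\abs L(n-2\abs L)=\Omega(n^2)$.

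Let $Z$ count the $(u,v)\in I$ for which $v$ is the only neighbour of $u$. Then
\[
\bE Z=\abs I\,p(1-p)^{n-2}=\Omega(e^h)\to\infty.
\]
Distinct pairs $(u,v),(u',v')\in I$ cannot both be counted if $u=u'$. Otherwise they are both counted with probability $p^2(1-p)^{2n-5}$, since the two events share only the requirement that $uu'$ is absent. So $\bE Z^2\le\bE Z+(\bE Z)^2/(1-p)=(1+o(1))(\bE Z)^2$. By Chebyshev's inequality, whp $Z>0$, and then there is a loose point.
\end{proof}

\section{Open problems}\label{sec:open}

The set $R$ in Theorem~\ref{thm:core} is reconstructible for every placement of the vertices. For which constants $c$ does $\cG(n,c/n)$ whp have a set of linear size with this property? We have not optimised $36$. If the placement is fixed in advance, every $c>1$ suffices~\cite{Portier,Zakharov}. If the set must be reconstructible for every placement using only the edges inside it, then no $c<1.1$ suffices~\cite{MNPS}.

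Our proof shows that the positions in $R$ are determined, but gives no efficient way to compute them. The algorithm of~\cite{GIMPS} assumes that $V$ is fixed before $G$ is sampled, and~\cite{MNPS} asks for one without this assumption. Can Lemma~\ref{lem:split} be used to obtain such an algorithm?

\end{document}
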